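\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{On the Spectral Gap of the Spherical $p$-Spin Glass via Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gheissari and Jagannath: for every $p\geq3$, the spectral gap of Langevin dynamics for the spherical $p$-spin glass is bounded below at high temperature and exponentially small in the dimension at low temperature. The proof uses no critical point counts, random matrix theory or Parisi formula. It rests on the log-concavity of the disorder conditioned on a Gibbs sample. It treats odd and even $p$ together and covers the whole static low temperature phase.
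\end{abstract}

\maketitle

\section{Introduction}

A glassy system is expected to equilibrate quickly when it is hot and extremely slowly when it is cold. For a reversible dynamics, the two behaviors can be told apart by the size of the spectral gap. This paper is about why both occur in the \emph{spherical $p$-spin glass}.

Let $\cS^N$ be the sphere of radius $\sqrt N$ in $\R^N$, with its induced metric $g$ and normalized volume $dV$. Fix $p\geq3$ and an array $J$ of i.i.d.\ standard Gaussians. The \emph{Hamiltonian} and the \emph{Gibbs measure} at inverse temperature $\beta>0$ are
\[
H(\sigma)=\frac1{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}\,,
\qquad d\pi=\frac{e^{-\beta H}}{Z}\,dV\,,
\]
where $Z=\int e^{-\beta H}dV$. The \emph{Langevin dynamics} is the $\pi$-reversible diffusion with generator
\[
\cL=\tfrac12\big(\Delta-\beta g(\nabla H,\nabla\cdot)\big)\,.
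\]
Its \emph{spectral gap} $\lambda_1=\lambda_1(H)$ is the smallest nonzero eigenvalue of $-\cL$.

Gheissari and Jagannath \cite{GJ} proved that $\lambda_1$ is bounded below for small $\beta$ and exponentially small for large $\beta$. Nearly all of the difficulty lies in the upper bound on $\lambda_1$. They derive it from Subag's description of the Gibbs measure near the deepest minima of $H$ \cite{SubGibbs}, which in turn needs the first and second moments of the number of critical points \cite{ABC,SubCompl} and their extremal process \cite{SZ}.

Several other routes to slow mixing have been found since. Ben Arous and Jagannath \cite{BJ18} obtain a barrier for the overlap of two samples from the Parisi formula and two-dimensional Guerra--Talagrand bounds. This covers even $p$ throughout the static low temperature phase. Above the static transition temperature, metastability and shattering are studied through the TAP approach in \cite{BJ24}, and through planting and the Franz--Parisi potential in \cite{EMS,AES}. For even $p$, Badiei Khuzani \cite{BK} bounds the exponent of $\lambda_1$ in terms of the Kac--Rice thresholds. On the hypercube, Sellke \cite{Sel} gives a short deduction of slow mixing for the Sherrington--Kirkpatrick model from earlier theorems on gapped states.

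In this paper we prove the theorem of \cite{GJ} without using any earlier result about spin glasses. The inputs are general inequalities for Gaussian and log-concave measures and for the sphere.

\subsection{Statement of Main Results}

\begin{thm}\label{thm:main}
Let $p\geq3$, and set $\beta_l=\sqrt p$ and $\beta_h=\frac14p^{-5/2}$.
\begin{enumerate}
\item For every $\beta>\beta_l$ there are $c_1(p,\beta),c_2(p,\beta)>0$ such that
\[
\lim_{N\to\infty}\prob\Big(c_1<-\frac1N\log\lambda_1<c_2\Big)=1\,.
\]
\item For every $\beta<\beta_h$,
\[
\lim_{N\to\infty}\prob\big(\lambda_1>\tfrac18\big)=1\,.
\]
\end{enumerate}
In both cases the convergence is exponentially fast in $N$.
\end{thm}

As in \cite{GJ}, item (2) comes with a log-Sobolev inequality.

\begin{prop}\label{prop:lsi}
For $\beta<\beta_h$ and $N\geq8$, with probability at least $1-2e^{-pN/2}$, every smooth $f$ with $\int f^2d\pi=1$ satisfies $\int f^2\log f^2\,d\pi\leq8\int|\nabla f|^2d\pi$.
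\end{prop}

The idea behind item (1) is to condition the disorder on a sample $x$ from $\pi$. The conditional law has density $e^{-\beta H(x)}/Z$ with respect to the Gaussian law of $J$. This density is log-concave, because $\log Z$ is convex in $J$. To bound a free energy from above, we may therefore replace the conditional law by a Gaussian with the same mean. At overlap $r$ with $x$, that mean changes the energy by $O(r^pN)$, while the points at this overlap have volume about $e^{-r^2N/2}$. Since $p>2$, a band at small overlap has exponentially small Gibbs mass.

It remains to find mass on both sides of the band. At low temperature there is mass on the side of $x$. If the disorder is gradually resampled, the mass ends up on the other side, and the band stays light throughout. At some intermediate stage both sides have mass, and the Hamiltonian at that stage has the same law as $H$.

The closest earlier argument is Eldan's proof of ground state chaos on the hypercube \cite{Eld}. The following scheme is his: condition on a configuration, apply Harg\'e's inequality to a band at small overlap, and control the conditional mean by symmetry. He conditions on the maximizer, takes the quadratic cost of the band from the Parisi formula, and applies a large amount of noise to beat the mean. In our setting the quadratic cost follows from Jensen's inequality, and $p\geq3$ makes the estimate valid at \emph{every} noise level, including zero. This is what turns it into a statement about dynamics. A barrier at small overlap is also the mechanism in \cite{BJ18,AES}. In particular, Proposition~\ref{prop:band} is a low temperature counterpart of a bound obtained by planting in \cite[Section~3]{AES}. Following a forbidden overlap along a path of disorders is familiar from work on the overlap gap property, such as \cite{CGPR}. The lower bounds on $\lambda_1$ follow the plan of \cite{GJ}, with Bernstein's inequality replacing their Gaussian comparison for the Hessian.

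\begin{rem}
The constants are not sharp. Our $c_1$ is of order $\beta^{-2}$ for large $\beta$, whereas the exponent in \cite{BK}, for even $p$, grows linearly in $\beta$.
\end{rem}

\subsection*{Phase Boundaries in $\beta$}
The static low temperature phase $\beta>\beta_s$ is the range in which the limiting free energy \cite{Tal,Chen} lies strictly below its annealed value $\beta^2/2$. It was anticipated in \cite{GJ} that item (1) holds in all of this range. A few more lines give this for every $p\geq3$.

\begin{cor}\label{cor:static}
The conclusion of item (1) holds whenever $\limsup_{N}\frac1N\E\log Z<\beta^2/2$.
\end{cor}

\section{Preliminaries}

\subsubsection*{Notation}
The overlap is $R(\sigma,\tau)=\frac1N\sigma\cdot\tau$. We write $H(\sigma)=\langle J,h(\sigma)\rangle$ with $h(\sigma)=N^{-(p-1)/2}\sigma^{\otimes p}$, so that
\[
\E H(\sigma)H(\tau)=\langle h(\sigma),h(\tau)\rangle=NR(\sigma,\tau)^p\,.
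\]
The norm $\|\cdot\|_\infty$ is taken over $\cS^N$, and $N\geq2$ throughout.

\subsection{Regularity of $H$}

\begin{lem}\label{lem:reg}
We have $\E\max(-H)=\E\max H\leq\sqrt p\,N$, and
\begin{equation}\label{eq:sup}
\prob\big(\|H\|_\infty>2\sqrt p\,N\big)\leq2e^{-pN/2}\,.
\end{equation}
Moreover, $|\Hess H(v,v)|\leq p^2\|H\|_\infty/N$ for every unit tangent vector $v$.
\end{lem}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\R^N$. Since $1-t^p\leq p(1-t)$ on $[-1,1]$, the increments of $H$ have variance at most that of the increments of $\sigma\mapsto\sqrt p\,G\cdot\sigma$. The Sudakov--Fernique inequality \cite{LT} gives $\E\max H\leq\sqrt{pN}\,\E|G|\leq\sqrt p\,N$. The functions $\max(\pm H)$ are $\sqrt N$-Lipschitz in $J$, so \eqref{eq:sup} follows by Gaussian concentration.

Along the geodesic $t\mapsto\cos(t/\sqrt N)\sigma+\sqrt N\sin(t/\sqrt N)v$, the Hamiltonian equals $T(t/\sqrt N)$ for a trigonometric polynomial $T$ of degree at most $p$. Bernstein's inequality $\sup|T'|\leq p\sup|T|$ \cite{Zyg}, applied twice, bounds $\Hess H(v,v)=T''(0)/N$ as claimed.
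\end{proof}

\subsection{Previous Results}
We use the standard bound on the volume of spherical caps \cite[Lemma~2.2]{Ball}: for $x\in\cS^N$ and $0<r<1$,
\begin{equation}\label{eq:cap}
V\big(|R(x,\cdot)|\geq r\big)\leq2e^{-r^2N/2}\,.
\end{equation}
We also use two properties of log-concave perturbations of a Gaussian measure.

\begin{prop}\label{prop:lc}
Let $G$ be a standard Gaussian vector in $\R^n$. Let the law of $X$ have density $e^{-U}$ with respect to that of $G$, where $U$ is smooth and convex. Let $\Phi:\R^n\to\R$ be $L$-Lipschitz.
\begin{enumerate}
\item[(a)] \textup{(Concentration \cite[Sections~5.4 and~5.7]{BGL}.)} For $t>0$, $\prob(|\Phi(X)-\E\Phi(X)|\geq t)\leq2e^{-t^2/2L^2}$.
\item[(b)] \textup{(Harg\'e \cite[Theorem~1.1]{Har}.)} If $\Phi$ is convex, then $\E\Phi(X)\leq\E\Phi(G+\E X)$.
\end{enumerate}
\end{prop}

Part (b) is less familiar, so we recall a short proof of it in the manner of \cite{EL,Eld}. Observe $tX+W_t$, $t\geq0$, where $W$ is a Brownian motion independent of $X$. Given the observations up to time $t$, the law of $X$ is $(1+t)$-strongly log-concave. By the Brascamp--Lieb inequality, its covariance satisfies $0\preceq\Gamma_t\preceq(1+t)^{-1}I$. The filtering equation for the conditional mean gives $X=\E X+\int_0^\infty\Gamma_t\,d\widetilde W_t$, where $\widetilde W$ is the innovation Brownian motion. Take a Brownian motion $W'$ independent of $(X,W)$ and put $D=\int_0^\infty((1+t)^{-2}I-\Gamma_t^2)^{1/2}dW'_t$. Then $X-\E X+D$ is the limit of a continuous martingale with deterministic bracket increasing to $I$, so it is standard Gaussian. Since $\E[D\mid X]=0$, Jensen's inequality gives (b).

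\section{Free Energy Estimates}\label{sec:fe}

In this section we construct the bottleneck. Let $J'$ be an independent copy of $J$, with Hamiltonian $H'$, and regard $\prob$ as the law of the standard Gaussian vector $X=(J,J')$. For $\theta\in[0,\pi/2]$ and a Borel set $K\subset\cS^N$, let
\[
H_\theta=\cos\theta\,H+\sin\theta\,H'\,,\qquad Z_\theta(K)=\int_Ke^{-\beta H_\theta}dV\,,\qquad\pi_\theta(K)=\frac{Z_\theta(K)}{Z_\theta(\cS^N)}\,.
\]
Under $\prob$, each $H_\theta$ has the law of $H=H_0$. Now fix a point $x\in\cS^N$ and define
\[
d\Q=\rho(x)\,d\prob\,,\qquad\mbox{where}\qquad\rho(\sigma)=\frac{e^{-\beta H(\sigma)}}Z\,.
\]
This is the law of the disorder given that a sample from $\pi$ equals $x$.

\subsection{Symmetry and Concentration}
A matrix $O\in O(N)$ acts on $X$ by applying $O^{\otimes p}$ to both $J$ and $J'$. This action preserves $\prob$ and replaces $H_\theta$ by $H_\theta\circ O^{-1}$. Call a function of $X$ \emph{invariant} if it is unchanged by the action. Examples are $\max(-H)$, $Z_\theta(\cS^N)$ and $\lambda_1(H_\theta)$.

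\begin{lem}\label{lem:tilt}
The measure $\Q$ is a probability measure, and the following hold.
\begin{enumerate}
\item[(a)] Every invariant function has the same law under $\Q$ as under $\prob$, and so does $J'$. Also $\E\pi(K)=V(K)$ for every Borel set $K$.
\item[(b)] Under $\Q$, the vector $X$ satisfies the hypothesis of Proposition~\ref{prop:lc}. If $V(K)>0$, then $\log Z_\theta(K)$ is convex and $\beta\sqrt N$-Lipschitz in $X$, and for all $\epsilon>0$,
\begin{equation}\label{eq:conc}
\Q\big(|\log\pi_\theta(K)-\EQ\log\pi_\theta(K)|\geq\epsilon N\big)\leq\eta_N:=2e^{-\epsilon^2N/(8\beta^2)}\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $\Phi$ is bounded and invariant, then $\E[\rho(\sigma)\Phi]$ does not depend on $\sigma$. Integrating over $\sigma$ and using $\int\rho\,dV=1$ shows that it equals $\E\Phi$. In particular $\E\rho(\sigma)=1$, so $\Q$ is a probability measure and $\E\pi(K)=V(K)$. Since $\rho$ depends only on $J$, the law of $J'$ is unchanged.

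For each $\sigma$, the function $\beta H_\theta(\sigma)$ is linear in $X$ with gradient of norm $\beta\sqrt N$. Hence $\log Z_\theta(K)$ is smooth, $\beta\sqrt N$-Lipschitz and, by H\"older's inequality, convex. In particular $-\log\rho(x)=\beta H(x)+\log Z$ is smooth and convex. Finally, $\log\pi_\theta(K)$ is $2\beta\sqrt N$-Lipschitz, so \eqref{eq:conc} follows from Proposition~\ref{prop:lc}(a).
\end{proof}

\subsection{The Free Energy of a Band}
To apply Harg\'e's inequality we need the mean of $H$ under $\Q$. Define
\[
m(\tau)=\EQ H(\tau)\,,\qquad\nu(K)=\EQ\pi(K)\,,\qquad q_N=\int R(x,\sigma)^p\,d\nu(\sigma)\,.
\]

\begin{lem}\label{lem:mean}
We have $0\leq\beta(1-q_N)\leq\sqrt p$, and for every $\tau\in\cS^N$,
\[
|m(\tau)|\leq\sqrt p\,N|R(x,\tau)|^p+2\beta p\sqrt N\,.
\]
\end{lem}

\begin{proof}
Since $\nabla_J\rho(x)=-\beta\rho(x)\big(h(x)-\int h\,d\pi\big)$, Gaussian integration by parts gives
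\begin{equation}\label{eq:ibp}
m(\tau)=\E\langle h(\tau),\nabla_J\rho(x)\rangle=-\beta N\Big(R(x,\tau)^p-\int R(\sigma,\tau)^p\,d\nu(\sigma)\Big)\,.
\end{equation}
Take $\tau=x$. By Lemmas~\ref{lem:tilt}(a) and~\ref{lem:reg},
\[
0\leq\beta N(1-q_N)=-\EQ H(x)\leq\EQ\max(-H)=\E\max(-H)\leq\sqrt p\,N\,.
\]

For general $\tau$, write $R(\sigma,\tau)=R(x,\sigma)R(x,\tau)+\frac1N\sigma^\perp\cdot\tau^\perp$, where $\perp$ denotes projection orthogonally to $x$. The measure $\nu$ is invariant under orthogonal maps that fix $x$, so the last term has second moment at most $1/(N-1)$ under $\nu$. As $t\mapsto t^p$ is $p$-Lipschitz on $[-1,1]$,
\[
\Big|\int R(\sigma,\tau)^p\,d\nu(\sigma)-q_NR(x,\tau)^p\Big|\leq\frac p{\sqrt{N-1}}\leq\frac{2p}{\sqrt N}\,.
\]
By \eqref{eq:ibp}, $m(\tau)$ is then within $2\beta p\sqrt N$ of $-\beta(1-q_N)NR(x,\tau)^p$.
\end{proof}

For $0<r<\frac12$, we divide the sphere into three sets:
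\begin{equation}\label{eq:sets}
A=\{|R(x,\cdot)|\geq2r\}\,,\qquad B=\{r<|R(x,\cdot)|<2r\}\,,\qquad C=\{|R(x,\cdot)|\leq r\}\,.
\end{equation}
The next estimate is the only step of the low temperature proof that needs $p\geq3$.

\begin{prop}\label{prop:band}
Suppose also that $r\leq(64\beta\sqrt p)^{-1}$. Then for all large $N$ and all $\theta\in[0,\pi/2]$,
\[
\EQ\log\pi_\theta(B)\leq-r^2N/4\,.
\]
\end{prop}

\begin{proof}
Translating $X$ by $\EQ X=(\EQ J,0)$ adds $\cos\theta\cdot m$ to $H_\theta$. Proposition~\ref{prop:lc}(b), applied to the convex function $\log Z_\theta(B)$, therefore gives
\[
\EQ\log Z_\theta(B)\leq\E\log\int_Be^{-\beta(H_\theta+\cos\theta\cdot m)}dV\leq\E\log Z_0(B)+\beta\sup_B|m|\,.
\]
By invariance, $\EQ\log Z_\theta(\cS^N)=\E\log Z$. Subtract this, and use $\E\log\pi(B)\leq\log\E\pi(B)=\log V(B)$. Together with \eqref{eq:cap} and Lemma~\ref{lem:mean}, we obtain
\[
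\EQ\log\pi_\theta(B)\leq\log V(B)+\beta\sup_B|m|\leq-\frac{r^2N}2+\beta\sqrt p\,(2r)^pN+\log2+2\beta^2p\sqrt N\,.
\]
Since $p\geq3$, we have $\beta\sqrt p\,(2r)^p\leq8\beta\sqrt p\,r^3\leq r^2/8$, and the claim follows.
\end{proof}

\subsection{Gibbs Weights on the Two Sides of the Band}

\begin{prop}\label{prop:weights}
Suppose that $\liminf_Nq_N>0$. Then there are $r\in(0,\frac12)$ and $\epsilon>0$ with the following property. For every large $N$ there is a deterministic $\theta=\theta_N$ such that, with $\Q$-probability at least $1-3\eta_N$,
\[
\pi_\theta(A)\geq e^{-3\epsilon N}\,,\qquad\pi_\theta(B)\leq e^{-7\epsilon N}\,,\qquad\pi_\theta(C)\geq e^{-3\epsilon N}\,.
\]
\end{prop}

\begin{proof}
Choose $\delta\in(0,\frac13)$ with $q_N\geq2\delta$ for large $N$, and set
\[
r=\min\big\{\delta/2,\,(64\beta\sqrt p)^{-1}\big\}\,,\qquad\epsilon=r^2/32\,.
\]
By Proposition~\ref{prop:band} and \eqref{eq:conc}, for every $\theta$ the bound on $\pi_\theta(B)$ fails with $\Q$-probability at most $\eta_N$. In particular, $\EQ\pi_\theta(B)\to0$ uniformly in $\theta$.

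The function $u(\theta)=\EQ\pi_\theta(A)$ is continuous, by bounded convergence. Since $R(x,\cdot)^p\leq\mathbf 1_A+(2r)^p$,
\[
u(0)=\nu(A)\geq q_N-(2r)^p\geq\delta\,.
\]
At the other end $H_{\pi/2}=H'$, so Lemma~\ref{lem:tilt}(a) and \eqref{eq:cap} give $u(\pi/2)=V(A)<\delta$ for large $N$. We may thus choose $\theta$ with $u(\theta)=\delta$. For this $\theta$ and large $N$, also $\EQ\pi_\theta(C)=1-\delta-o(1)\geq\delta$.

Let $K$ be $A$ or $C$. If $\EQ\log\pi_\theta(K)<-2\epsilon N$, then \eqref{eq:conc} would give $\delta\leq\EQ\pi_\theta(K)\leq e^{-\epsilon N}+\eta_N$, which is false for large $N$. So $\EQ\log\pi_\theta(K)\geq-2\epsilon N$. By \eqref{eq:conc} once more, $\pi_\theta(K)\geq e^{-3\epsilon N}$ with $\Q$-probability at least $1-\eta_N$.
\end{proof}

\section{Spectral Gap Inequalities for Gibbs Measures}

The facts in this section are classical and deterministic, and they hold for any smooth $H$ on $\cS^N$. We use the variational formula
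\begin{equation}\label{eq:var}
\lambda_1=\inf_f\frac{\int|\nabla f|^2\,d\pi}{2\Var_\pi f}\,,
\end{equation}
where $f$ ranges over nonconstant Lipschitz functions. On $\cS^N$, the gap of $-\Delta$ is $1-\frac1N$ and $\Ric=(1-\frac2N)g$.

\begin{lem}\label{lem:gap}
For $0<r<\frac12$ and $A,B,C$ as in \eqref{eq:sets},
\[
\frac14e^{-2\beta\|H\|_\infty}\leq\lambda_1\leq\frac{\pi(B)}{2r^2N\,\pi(A)\pi(C)}\,.
\]
\end{lem}

\begin{proof}
The lower bound is the Holley--Stroock argument \cite{HS}. With $\rho=d\pi/dV$, we have
\[
\Var_\pi f\leq(\max\rho)\Var_Vf\,,\qquad\int|\nabla f|^2d\pi\geq(\min\rho)\int|\nabla f|^2dV\geq\tfrac12(\min\rho)\Var_Vf\,,
\]
and $\max\rho/\min\rho\leq e^{2\beta\|H\|_\infty}$.

For the upper bound, let $f$ equal $0$ on $C$, $1$ on $A$, and $|R(x,\cdot)|/r-1$ on $B$. Since $|\nabla R(x,\cdot)|^2\leq1/N$, we have $|\nabla f|^2\leq(r^2N)^{-1}\mathbf 1_B$ almost everywhere. Also
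\[
\Var_\pi f=\tfrac12\iint(f(\sigma)-f(\tau))^2\,d\pi(\sigma)\,d\pi(\tau)\geq\pi(A)\pi(C)\,.
\]
Insert these two bounds in \eqref{eq:var}.
\end{proof}

\begin{prop}[{Bakry--\'Emery; see \cite[Sections~4.8 and~5.7]{BGL}}]\label{prop:BE}
Suppose that $\Ric+\beta\Hess H\geq\kappa g$ everywhere, for some $\kappa>0$. Then $\lambda_1\geq\kappa/2$, and $\int f^2\log f^2\,d\pi\leq\frac2\kappa\int|\nabla f|^2d\pi$ for every smooth $f$ with $\int f^2d\pi=1$.
\end{prop}

\section{Proof of Main Theorem}

\subsection{Low Temperature}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item (1)]
By Lemma~\ref{lem:gap} and \eqref{eq:sup}, we have $\lambda_1\geq\frac14e^{-4\beta\sqrt pN}$ with probability at least $1-2e^{-pN/2}$. So we may take $c_2=5\beta\sqrt p$.

For $\beta>\sqrt p$, Lemma~\ref{lem:mean} gives $q_N\geq1-\sqrt p/\beta>0$. Let $r,\epsilon,\theta$ be as in Proposition~\ref{prop:weights}, and apply Lemma~\ref{lem:gap} to $H_\theta$. For large $N$, with $\Q$-probability at least $1-3\eta_N$,
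\[
\lambda_1(H_\theta)\leq\frac{e^{-7\epsilon N}}{2r^2N\,e^{-6\epsilon N}}<e^{-\epsilon N}\,.
\]
The gap $\lambda_1(H_\theta)$ is invariant. By Lemma~\ref{lem:tilt}(a), its law under $\Q$ is its law under $\prob$, which is the law of $\lambda_1(H)$. Hence $\prob(\lambda_1<e^{-\epsilon N})\geq1-3\eta_N$, and we may take $c_1=\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:static}]
The proof above used $\beta>\sqrt p$ only to get $\liminf_Nq_N>0$. The measure $d\widetilde\prob=e^{-\beta H(x)-\beta^2N/2}d\prob$ is a translate of $\prob$, and $d\Q/d\widetilde\prob=e^{\beta^2N/2}/Z$. The Gaussian log-Sobolev inequality for $\widetilde\prob$ therefore reads
\[
\frac{\beta^2N}2-\EQ\log Z\leq\frac12\EQ|\nabla_J\log Z|^2=\frac{\beta^2N}2\,\EQ\iint R(\sigma,\tau)^p\,d\pi(\sigma)\,d\pi(\tau)\,.
\]
By invariance, $\EQ$ may be replaced by $\E$ on both sides. The quantity $\E[\rho(\tau)\int R(\tau,\sigma)^pd\pi(\sigma)]$ does not depend on $\tau$, and it equals $q_N$ at $\tau=x$. Integrating over $\tau$ gives $\E\iint R^p\,d\pi\,d\pi=q_N$. Thus $q_N\geq1-\frac2{\beta^2N}\E\log Z$, whose lower limit is positive by assumption.
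\end{proof}

\subsection{High Temperature}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item (2), and of Proposition~\ref{prop:lsi}]
By Lemma~\ref{lem:reg}, with probability at least $1-2e^{-pN/2}$ we have, everywhere on $\cS^N$,
\[
\Ric+\beta\Hess H\geq\kappa g\,,\qquad\kappa=1-\frac2N-2\beta p^{5/2}\,.
\]
If $\beta<\beta_h$ and $N\geq8$, then $\kappa>\frac14$. Both statements now follow from Proposition~\ref{prop:BE}.
\end{proof}

\end{document}
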